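\documentclass[11pt,oneside]{amsart}
\usepackage[width=5.5in,height=8.8in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\title[A Short Proof of the Bound for Planar Arc-Connectedness]{A Short Proof that Arc-Connectedness in the Plane is Essentially Hyperfinite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\begin{document}
\sloppy
\begin{abstract}
We give a short proof of Uyar's theorem that arc-connectedness in a Polish subspace of the plane is an essentially hyperfinite Borel equivalence relation. The earlier proofs start from the theorem of Debs and Saint Raymond that this relation is Borel. Here both results come from one elementary lemma, and planarity enters only through Moore's triod theorem.
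\end{abstract}
\maketitle

\section{Introduction}
Given two points of a Polish space $X$, write $x\approx_X y$ when some path, that is, some continuous map from $\I=[0,1]$ into $X$, starts at $x$ and ends at $y$. The paths form a Polish space $C(\I,X)$, so $\approx_X$ is an analytic equivalence relation. Its classes are the \textit{arc components} of $X$.\footnote{An arc is a homeomorphic copy of $\I$. In a Hausdorff space, distinct points that are joined by a path are joined by an arc \cite[Section 31]{willard}.}

Kunen and Starbird found a compact subset of $\R^3$ with a non-Borel arc component \cite{ks}, and Becker asked what can happen in $\R^2$ \cite{becker}. For Polish $X\subseteq\R^2$, Becker and Pol reduced the Borelness of $\approx_X$ to that of its classes \cite{bp}, and Debs and Saint Raymond proved that $\approx_X$ is always Borel \cite{dsr}. Uyar then showed that it is essentially hyperfinite \cite{uyar}. No better bound holds, since the relation of the Knaster continuum is Borel bireducible with $E_0$ \cite{uyarknaster}.

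The proof in \cite{uyar} imports three facts from \cite{dsr}: the relation is Borel, the space splits into three Borel pieces according to the type of the arc component, and the non-degenerate components without triods can be parametrized by intervals. In this paper, we prove the theorem without any of them. We use instead a single observation, Lemma \ref{two}: if a set $F$ contains all branch points, then at most two arcs run from a given non-branch point to a first encounter with $F$. For suitable choices of $F$, this shows that the components with triods are Borel, supplies a discrete Borel set of points in the other components, and links these points into a graph of degree at most $2$. No component has to be parametrized, and simple closed curves need no separate treatment.

The argument applies to every Polish space that has no uncountable family of pairwise disjoint simple triods, and we state the result in that generality.

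\textbf{Related Work.} Hevessy, Uyar and Vejnar \cite[Theorem 27]{huv} carry the method of \cite{uyar} over to general Polish spaces, assuming that the relation and the union of the components with triods are Borel; in the plane they too rely on \cite{dsr}. From \cite{uyar,huv} we take the idea of using the arcs that cross between two disjoint closed sets to obtain a graph of degree at most $2$. The metric in Proposition \ref{core} goes back to Mazurkiewicz \cite{maz}. The idea of using it to enclose the branch points in a Borel set, from which the rest of their components is reached along few arcs, should be credited to Debs and Saint Raymond \cite{dsr}. Our contribution is to obtain such a set directly from a maximal disjoint family of triods, and to derive everything else from Lemma \ref{two}.

\section{Borel Equivalence Relations}

Let $E$ and $E'$ be equivalence relations on standard Borel spaces $X$ and $X'$. A \textit{Borel reduction} of $E$ to $E'$ is a Borel map $f:X\to X'$ with $E=(f\times f)^{-1}(E')$. If $E'$ is Borel, then so is any relation that admits such a reduction to it. An increasing union of a sequence of Borel equivalence relations with finite classes is called \textit{hyperfinite}, and a relation with a Borel reduction to a hyperfinite one is called \textit{essentially hyperfinite}. By \cite{djk}, the latter is the same as having a Borel reduction to $E_0$, the relation of eventual agreement on $2^\N$.

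We need three textbook results. The first two are Theorems 15.1 and 18.18 of \cite{kechris}.

\begin{theorem}[Lusin--Souslin]\label{ls}
A continuous injection between Polish spaces maps Borel sets to Borel sets.
\end{theorem}

\begin{theorem}[Arsenin--Kunugui]\label{ak}
Let $X,Y$ be Polish and let $P\subseteq X\times Y$ be a Borel set whose sections $P_x$ are $\sigma$-compact (for instance, finite). Then the projection of $P$ to $X$ is Borel, and there is a Borel map $r$ on this projection such that $r(x)\in P_x$.
\end{theorem}

For the third, see \cite[Theorem 6.6 and Remark 6.8]{km}. We write $E_G$ for the relation of lying in the same connected component of a graph $G$.

\begin{theorem}\label{graph}
If $G$ is a Borel graph of degree at most $2$ on a standard Borel space, then $E_G$ is hyperfinite.\footnote{For completeness, here is the usual marker argument of Slaman and Steel. Regard the space as a Borel subset of $[0,1]$, and let $m(x)$ be the infimum of the class of $x$. Form $G_n$ by deleting the edges at all vertices $x<m(x)+1/n$. If a class contains its infimum, call that point its root. In any other class the graphs $G_n$ increase to $G$, and each $G_n$ isolates infinitely many vertices, so it has at most one infinite component there, which is a ray. If such a ray occurs, take the least $n$ for which it does and call its end vertex the root. In a class with a root, let $R_n$ identify just the vertices within distance $n$ of the root; in the other classes, let $R_n=E_{G_n}$. The $R_n$ have finite classes and increase to $E_G$. They are Borel because, by Theorem \ref{ak}, quantification over a class preserves Borelness.}
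\end{theorem}

\section{Upper Bound}

A \textit{simple triod} with \textit{center} $c$ is a union of three arcs that have $c$ as an endpoint and are otherwise pairwise disjoint. Throughout this section, $X$ is a Polish space with the following property:
\begin{equation}\tag{M}\label{M}
\text{every family of pairwise disjoint simple triods in $X$ is countable.}
\end{equation}
Moore's triod theorem \cite{moore,pittman} says that the plane, and hence each of its subspaces, satisfies \eqref{M}.

Fix a complete compatible metric $d\leq 1$ on $X$. We abbreviate $\approx_X$ to $\approx$ and write $[A]$ for the union of the arc components that meet $A$. The \textit{interior points} of an arc are its points other than the two endpoints. Let $\K(X)$ be the Polish space of nonempty compact subsets of $X$. It is a standard fact (see \cite{bp}) that
$$\A=\{(x,y,J)\in X\times X\times\K(X): J\text{ is an arc from $x$ to $y$}\}$$
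is Borel.\footnote{It also follows from Theorem \ref{ls} by Whitney's parametrization of arcs. For a dense sequence $(a_n)$, the function $\mu(K)=\sum_n2^{-n}d(a_n,K)$ is continuous on $\K(X)$ and strictly decreasing with respect to inclusion. So each oriented arc has exactly one injective parametrization $\gamma$ for which $t\mapsto\mu(\gamma([0,t]))$ is affine. These parametrizations form a $G_\delta$ subset of $C(\I,X)$, which $\gamma\mapsto(\gamma(0),\gamma(1),\gamma(\I))$ maps continuously and injectively onto $\A$.}

We begin by enclosing the centers of triods in a small set.

\begin{proposition}\label{core}
There is a Borel set $T\subseteq X$ that contains the center of every simple triod, meets every arc in a closed set, and meets only countably many arc components, each of them in a Borel set.
\end{proposition}
\begin{proof}
For $x\approx y$, let $\delta(x,y)$ be the infimum of the $d$-diameters of the paths from $x$ to $y$; otherwise put $\delta(x,y)=1$. Then $\delta$ is a metric, $d\leq\delta$, every path is $\delta$-continuous, and every arc component is $\delta$-clopen. Moreover, $\delta$ is complete. Indeed, if $\delta(x_n,x_{n+1})<2^{-n}$ for all $n$, then $(x_n)$ has a $d$-limit $x$. Concatenating paths of diameter less than $2^{-n}$ from $x_n$ to $x_{n+1}$ and appending $x$ gives a path, so $\delta(x_n,x)\to0$.

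Let $S$ be the union of a maximal family of pairwise disjoint simple triods, and let $T$ be the $\delta$-closure of $S$. By \eqref{M}, $S$ is a countable union of arcs, so $(T,\delta)$ is separable and hence Polish. Therefore $T$ meets only countably many arc components. Theorem \ref{ls}, applied to the inclusion of $(T,\delta)$ into $X$, shows that $T$ and its intersections with these components are Borel. Since paths are $\delta$-continuous, $T$ meets every arc in a closed set. Finally, the center $c$ of a simple triod is the center of arbitrarily small simple triods. All of them meet $S$ by maximality, so $c\in T$.
\end{proof}

Fix such a set $T$. For $F\subseteq X$, an \textit{$F$-arc from $x$} is an arc from $x$ to a point of $F$ that has no interior point in $F$. The point $x$ itself may or may not belong to $F$.

\begin{lemma}\label{two}
If $T\subseteq F\subseteq X$ and $x\notin T$, then there are at most two $F$-arcs from $x$.
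\end{lemma}
\begin{proof}
Let $I$ and $J$ be distinct $F$-arcs from $x$. A proper initial subarc of $I$ ends outside $F$, so $J\not\subseteq I$. Pick $z\in J\setminus I$, and let $w$ be the last point of $J$ before $z$ that lies on $I$. Suppose that $w\neq x$. Then $w$ is an interior point of $J$, so $w\notin F$, and thus $w$ is also an interior point of $I$. Now $I$ and the subarc of $J$ from $w$ to $z$ form a simple triod with center $w\notin T$, which is impossible. Hence $w=x$, that is, an initial subarc of $J$ meets $I$ only in $x$.

If there were three $F$-arcs from $x$, sufficiently short initial subarcs of them would therefore form a simple triod with center $x\notin T$.
\end{proof}

Call $F\subseteq X$ a \textit{barrier} if it is Borel, contains $T$, and meets every arc in a closed set. Write $x\to_F y$ if $x\notin T$ and some $F$-arc from $x$ ends at $y$.

\begin{proposition}\label{borel}
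Let $F$ be a barrier. Then the relation $\to_F$ is Borel, the set $[F]$ is Borel, and there is a Borel map $r_F:[F]\to F$ with $r_F(x)\approx x$ for all $x\in[F]$.
\end{proposition}
\begin{proof}
For $(x,y,J)\in\A$, the set $(J\cap F)\setminus\{x,y\}$ is $\sigma$-compact. By Theorem \ref{ak}, the triples for which it is nonempty form a Borel set. Hence
$$\{(x,y,J)\in\A: x\notin T\text{ and $J$ is an $F$-arc from $x$}\}$$
is Borel. By Lemma \ref{two}, each $x$ is the first entry of at most two of these triples. Applying Theorem \ref{ak} twice more, we see that $\to_F$ is Borel, that its domain is Borel, and that there is a Borel map $r$ on the domain with $x\to_F r(x)$.

If $x\in[F]\setminus F$, follow an arc from $x$ to $F$ up to its first point in $F$. This gives an $F$-arc from $x$, so $[F]$ is the union of $F$ and the domain of $\to_F$. Let $r_F$ be the identity on $F$ and agree with $r$ on $[F]\setminus F$.
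\end{proof}

In particular, $T$ is a barrier. So $[T]$ is Borel, and each of the countably many arc components $C\subseteq[T]$ is Borel, because $C=r_T^{-1}(T\cap C)$. In the remaining components, we mark the points at which a crossing from one closed set to another begins.

\begin{lemma}\label{marks}
Let $A,B\subseteq X$ be disjoint closed sets. There is a Borel set $V\subseteq X\setminus[T]$ that meets every arc in a finite set and satisfies $([A]\cap[B])\setminus[T]\subseteq[V]$.
\end{lemma}
\begin{proof}
The set $F=T\cup A\cup B$ is a barrier. Put
$$V=\{a\in A\setminus[T]: a\to_F b\text{ for some }b\in B\}.$$
This set is Borel by Proposition \ref{borel}, Lemma \ref{two} and Theorem \ref{ak}. If an arc component outside $[T]$ meets both $A$ and $B$, take an arc in it from $A$ to $B$. Let $b$ be its first point in $B$, and let $a$ be its last point in $A$ before $b$. Then $a\to_F b$, so the component meets $V$.

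By compactness, every arc is a finite union of subarcs each of which misses $A$ or misses $B$. An arc that misses $A$ contains no point of $V$. Suppose that an arc $J$ misses $B$ and contains three points $u,v,w\in V$, in this order. Then $J$ also misses $T$. Let $F'=T\cup B\cup\{u,w\}\subseteq F$. The subarcs of $J$ from $v$ to $u$ and from $v$ to $w$, together with an arc witnessing that $v\in V$, are three distinct $F'$-arcs from $v$. This contradicts Lemma \ref{two}. So every arc meets $V$ in a finite set.
\end{proof}

\begin{theorem}
If $X$ is a Polish subspace of $\R^2$, or more generally a Polish space satisfying \eqref{M}, then $\approx_X$ is an essentially hyperfinite Borel equivalence relation.
\end{theorem}
\begin{proof}
Fix a countable base of $X$, and let $(A_n,B_n)$ list the pairs of disjoint closures of basic open sets. Let $V_n$ be the set given by Lemma \ref{marks} for $(A_n,B_n)$. Then $F_n=T\cup V_n$ is a barrier, so $[V_n]=[F_n]\setminus[T]$ is Borel. The Borel sets $[T]$ and
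$$X_n=[V_n]\setminus\bigcup_{m<n}[V_m]$$
are pairwise disjoint unions of arc components. They cover every component with more than one point, since such a component meets both $A_n$ and $B_n$ for some $n$.

Define $f:X\to X$ as follows. On each of the countably many Borel components in $[T]$, let $f$ be constant, with its value in that component. On $X_n$, let $f=r_{F_n}$. Everywhere else, let $f(x)=x$. Then $f$ is Borel, $f(x)\approx x$ for all $x$, and $f(X_n)\subseteq V_n\cap X_n$.

Let $G$ be the graph on $X$ in which $x$ and $y$ are adjacent when, for some $n$, both lie in $V_n\cap X_n$ and $x\to_{F_n}y$. This condition is symmetric because $x,y\in F_n\setminus T$. The graph is Borel by Proposition \ref{borel} and has degree at most $2$ by Lemma \ref{two}, so $E_G$ is hyperfinite by Theorem \ref{graph}. It remains to check that
$$x\approx y\iff f(x)\mathrel{E_G}f(y).$$
The implication from right to left holds because adjacent vertices are joined by an arc. Conversely, let $x\approx y$, and assume that $f(x)\neq f(y)$, as otherwise there is nothing to prove. Then $x,y\in X_n$ for some $n$. An arc from $f(x)$ to $f(y)$ lies in $X_n$, so it meets $F_n$ in a finite subset of $V_n\cap X_n$ that includes both endpoints. Successive points of this subset along the arc are adjacent in $G$, whence $f(x)\mathrel{E_G}f(y)$.

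Thus $f$ is a Borel reduction of $\approx_X$ to $E_G$, and $\approx_X$ is Borel and essentially hyperfinite.
\end{proof}

\end{document}
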